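\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\zz}{\mathbf z}
\newcommand{\Rs}{R_{\rm sh}}
\newcommand{\Rl}{R_{\rm lg}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\per}{per}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{Weyl covers of type $F_4$ and a new series of Kobayashi curves in Hilbert modular surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Hilbert modular surface of every real quadratic order contains infinitely many pairwise incommensurable Kobayashi curves with second Lyapunov exponent $1/13$. They continue the sequence $1/3$, $1/5$, $1/7$ of the Weierstra\ss\ and Prym curves.

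The construction does not pass through Teichm\"uller curves. It uses covers of the line whose group is the Weyl group of $F_4$, and the number $13$ is the Coxeter number plus one.
\end{abstract}

\tableofcontents

\section*{Introduction}

A \emph{Kobayashi curve} in a Hilbert modular surface $X_D$ is an algebraic curve that is a complex geodesic for the Kobayashi metric. Its basic invariant is the \emph{second Lyapunov exponent} $\lambda_2\in(0,1]$. This number does not change when the curve is twisted by a matrix over $\Q(\sqrt D)$, see \cite{Wei}.

Shimura curves have $\lambda_2=1$. The known infinite series of other Kobayashi curves consist of Teichm\"uller curves. The curves $W_D$ of Calta and McMullen \cite{Cal,McM03} have $\lambda_2=1/3$. M\"oller \cite{Moe} showed that the Prym curves $W_D(4)$ and $W_D(6)$ of \cite{McM06} have exponents $1/5$ and $1/7$. The exponents of the gothic curves of \cite{MMW} tend to $3/13$, see \cite{MT}. Further series of Teichm\"uller curves were found in \cite{EMMW} and \cite{Lam}.

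In \cite[Section~5]{Moe} M\"oller asks which exponents occur on $X_D$, and he proposes to look for Kobayashi curves by constructions that are independent of Teichm\"uller theory. We give such a construction, and it works for all discriminants.

\begin{theorem}\label{thm:main}
For every non-square discriminant $D>0$ the surface $X_D$ contains Kobayashi curves with $\lambda_2=1/13$. The Fuchsian groups uniformizing these curves form infinitely many commensurability classes.
\end{theorem}

In particular these curves are not twists of Shimura, Weierstra\ss\ or Prym curves, and they are not obtained from finitely many curves by twisting.

To describe them, let $W$ be the Weyl group of $F_4$, acting on $V=\C^4$. We consider $W$-covers $x\colon Y\to\PP^1$ whose monodromy at infinity is a Coxeter element and whose finite branching is made up of six long and two short reflections. Branch points are allowed to coincide. A \emph{Weyl pair} $(Y,\omega)$ is such a cover together with a non-zero equivariant $V$-valued one-form $\omega$ such that
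\[
\text{both $\omega$ and $x\omega$ are holomorphic.}
\]
The Hodge structure $H^1(Y,V)^W$ then has rank four. It defines an abelian surface up to isogeny, a Prym variety in the sense of Kanev and Donagi \cite{Kan,Don}.

\begin{theorem}\label{thm:locus}
Let $Z_D\subset X_D$ be the set of points that are isogenous to the Prym variety of a Weyl pair $(Y,\omega)$, compatibly with the polarizations and with $\omega$ as first eigenform. Then $Z_D$ is a non-empty countable union of Kobayashi curves with $\lambda_2=1/13$.
\end{theorem}

Covers with reflection monodromy underlie the orbit closures of \cite{MMW,EMMW}, where the groups are dihedral. The work closest to ours is that of Lam \cite{Lam}. He formulates the ansatz of a pencil of one-forms whose local monodromies, with one exception, are reflections. From it he obtains orbit closures for $W(H_3)$ and for $W(F_4)$, the latter with exceptional monodromy $-1$. Our covers have the same shape. The step from four period coordinates to curves with real multiplication is due to McMullen \cite{McM03}.

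In those papers the zeros of the one-form are confined to the exceptional fiber, and this is what makes the locus invariant under $\mathrm{GL}_2^+(\R)$. Our forms have four further zeros, so that argument is not available. We replace it by two others. First, we view $\int\omega$ as a rational curve with charts in quotients of $V$, and show by deformation theory that periods are local coordinates (Section~\ref{sec:periods}). Second, we show that a Weyl pair with real multiplication cannot degenerate unless its Prym variety does (Section~\ref{sec:degen}). Both arguments use that four zeros are too few to allow a bad collision of branch points. The two theorems are proved at the end of Section~\ref{sec:curves}.

We do not determine the full set of exponents. Nor do we decide whether the new curves are commensurable to Teichm\"uller curves in some unrelated way. Section~\ref{sec:general} discusses these questions and explains how $1/3$, $1/5$ and $1/7$ fit into the picture.

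\section{Background}\label{sec:background}

We fix conventions for real multiplication and Kobayashi curves, and list the facts about $F_4$ that enter the proofs.

\paragraph{Frames.}
Let $K=\Q(\sqrt D)\subset\R$, with Galois involution $\sigma$, and let $X_D=\HH^2/\SL(\mathfrak o_D\oplus\mathfrak o_D^\vee)$. Let $H$ be a polarized rational Hodge structure of weight one and rank four. A \emph{frame} is a symplectic isomorphism $\iota\colon\R^2\oplus\R^2\to H_\R$. It is a \emph{$K$-frame} if it maps $\{(v,v^\sigma):v\in K^2\}$ onto $H_\Q$. Since $\mathrm{Sp}_4(\Q)$ is dense in $\mathrm{Sp}_4(\R)$, the $K$-frames are dense among all frames.

Let $H_1,H_2\subset H_\C$ be the complexified images of the two summands. Suppose that $H_1$ contains a class $0\ne\omega\in H^{1,0}$. Then $H_1=\langle\omega,\bar\omega\rangle$ and $H_2=H_1^\perp$ are sub-Hodge structures. Their Hodge lines are spanned by the images of vectors $(z_1,1)$ and $(z_2,1)$, with $\zz=(z_1,z_2)\in\HH^2$. For a $K$-frame this means that $H$ has real multiplication by $K$ with first eigenform $\omega$, and $\zz$ defines a point of $X_D$.

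\paragraph{Kobayashi curves.}
We use the following criterion of M\"oller and Viehweg \cite{MV}, see also \cite[Proposition~1.3]{Moe}. A closed irreducible curve $C\subset X_D$ is a Kobayashi curve if every local branch of its preimage in $\HH^2$ is a graph $z_2=\varphi(z_1)$. In this case $C$ is the image of the graph of a holomorphic map $\varphi\colon\HH\to\HH$, and the stabilizer $\Gamma_C$ of this graph is a lattice in the first factor $\SL_2(\R)$.

Let $\cL_1,\cL_2$ be the bundles of eigenforms. Pull them back to a smooth curve dominating $C$ on which the local monodromies are unipotent, and extend them canonically to its completion. Then
\[
\lambda_2(C)=\deg\cL_2/\deg\cL_1 .
\]
At a puncture with parameter $\tau$, the Hodge norm of a generator of $\cL_i$ is bounded above and below by powers of $|\log|\tau||$, see \cite{Sch}.

\paragraph{The root system.}
The set $\Rs$ of the $24$ short roots consists of $\pm e_i$ and $\frac12(\pm1,\pm1,\pm1,\pm1)$. The set $\Rl$ of the $24$ long roots consists of $\pm e_i\pm e_j$. We write $\langle\ ,\ \rangle$ for the standard bilinear form on $V$. Subsystems of type $A$ carry a tilde if their roots are short. The following facts are read off from these coordinates.

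\begin{itemize}
\item[(R1)] A root is non-orthogonal to $18$ roots of its own length and to $12$ roots of the other length.
\item[(R2)] The short roots form a system of type $D_4$. A proper subspace of $V$ contains at most six of them, unless it is the hyperplane orthogonal to a long root, which contains twelve. A plane with six short roots contains no long root.
\item[(R3)] The long reflections generate a normal subgroup $W(D_4)$ with quotient $S_3$. It has three orbits of size eight on $\Rs$, and its elements have order at most six. Two short reflections have different images in $S_3$ exactly when they generate a group of type $\tilde A_2$.
\item[(R4)] The Coxeter elements are the elements of order $12$. They map to $3$-cycles in $S_3$. Their characteristic polynomial $T^4-T^2+1$ is irreducible over $\Q$, so none of their eigenvectors is orthogonal to a root.
\end{itemize}

We also use standard facts on a Weyl group of rank $n$ with irreducible root system and Coxeter number $h$, see \cite[Chapter~3]{Hum}. An eigenvector of a Coxeter element with eigenvalue $e^{\pm2\pi i/h}$ is orthogonal to no root. The number of roots of a given length is $h$ times the number of simple roots of that length. Finally, for any Weyl group the square of the Jacobian of the basic invariants is a constant multiple of the product of all roots.

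\section{Weyl pairs}\label{sec:pairs}

In this section we count zeros, deduce the local structure of a Weyl pair at its branch points, and exhibit one example.

\paragraph{Covers.}
A \emph{$W$-cover} is a compact Riemann surface $Y$, possibly disconnected, with an action of $W$ and a quotient map $x\colon Y\to\PP^1$ that is a principal $W$-bundle outside $S\cup\{\infty\}$, for some finite $S\subset\C$. For each $s\in S$ we choose a point $y_s$ over $s$ and let $g_s\in W$ be the local monodromy there.

We say that $Y$ is \emph{of type $(6,2)$} if the monodromy at $\infty$ is a Coxeter element and each $g_s$ is written as a product of $k_s$ long and $l_s$ short reflections, where
\[
n_s:=k_s+l_s\ge1,\qquad \sum_s k_s=6,\qquad \sum_s l_s=2 .
\]
Let $W_s$ be the group generated by these $n_s$ reflections and let $R_s$ be its root system.

Unless stated otherwise, functions and forms on $Y$ take values in $V$ and are $W$-equivariant. We put $H=H^1(Y,V)^W$. This is $H^1(\PP^1,\mathbb V)$, where $\mathbb V$ is the sheaf of locally constant equivariant functions. It has a rational structure and is polarized by the cup product. As $\mathbb V$ has no sections near $\infty$, the Euler characteristic gives
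\begin{equation}\label{eq:rank}
\dim H=\sum_{s\in S}\codim V^{g_s}-4 .
\end{equation}

\paragraph{Counting zeros.}
Let $\omega=f\,dx\neq0$ be a meromorphic form on a cover of type $(6,2)$. Suppose that it has poles only over $S$ and that $x\omega$ is holomorphic over $\infty$. Near a point over $\infty$ write $x=t^{-12}$. By (R4) the equivariant primitive of $\omega$ is
\begin{equation}\label{eq:infty}
\xi t^m+O(t^{m+1}),\qquad m\in\{13,17,19,23,\dots\},
\end{equation}
where $\xi$ is orthogonal to no root. Hence for each root $\alpha$ the scalar function $f_\alpha=\langle f,\alpha\rangle$ is non-zero on every component of $Y$. Define $a_\alpha=a_\alpha(s)\in\Q$ by requiring that $f_\alpha$ has the order of $(x-s)^{a_\alpha-1}$ at $y_s$. With $r_+=\max(r,0)$, we call $\omega$ \emph{moderate} if for all $s\in S$
\begin{equation}\label{eq:moderate}
\sum_{\alpha\in\Rs}(1-a_\alpha)_+\le 6k_s+9l_s,\qquad
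\sum_{\alpha\in\Rl}(1-a_\alpha)_+\le 9k_s+6l_s .
\end{equation}
If $\omega$ is holomorphic, then $(Y,\omega)$ is a \emph{Weyl pair}.

\begin{lemma}\label{le:count}
The form of a Weyl pair is moderate. For every moderate form we have $m=13$, and
\[
N(x)=\prod_{s\in S}(x-s)^{6k_s+9l_s}\prod_{\alpha\in\Rs}f_\alpha
\]
is a polynomial of degree exactly four. In particular, for each $s$,
\begin{equation}\label{eq:budget}
\sum_{\alpha\in\Rs}a_\alpha\le 28-6k_s-9l_s .
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega$ be holomorphic. If $\alpha$ lies in a cycle of $g_s$ of length $e$, then $\langle\omega,\alpha\rangle$ is a holomorphic form in the variable $(x-s)^{1/e}$, so $a_\alpha\ge1/e$. Each sum in \eqref{eq:moderate} is therefore at most the index of the permutation $g_s$, that is, $24$ minus the number of cycles. The index is subadditive. By (R1) a reflection has index $9$ on the roots of its own length and $6$ on the others. This proves \eqref{eq:moderate}.

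For a moderate form, $N$ is a rational function of $x$ without finite poles. By \eqref{eq:infty} its degree is $54-24(1+m/12)=30-2m$. This forces $m=13$. Inequality \eqref{eq:budget} says that $N$ vanishes to order at most four at $s$.
\end{proof}

\paragraph{Local structure.}
For a Weyl pair let $u_s$ be the primitive of $\omega$ near $y_s$ that vanishes at $y_s$.

\begin{prop}\label{prop:local}
Let $(Y,\omega)$ be a Weyl pair. Then $\dim H=4$ and $H^{1,0}=\langle\omega,x\omega\rangle$. For each $s\in S$ the space $V^{g_s}=V^{W_s}$ has codimension $n_s$. As functions of $x$, the products
\[
\prod_{\alpha\in R_s\cap\Rl}\langle u_s,\alpha\rangle
\qquad\text{and}\qquad
\prod_{\alpha\in R_s\cap\Rs}\langle u_s,\alpha\rangle
\]
vanish at $s$ to order exactly $k_s$ and $l_s$ respectively.
\end{prop}

\begin{proof}
The forms $\omega$ and $x\omega$ show that $\dim H\ge4$. Since $\codim V^{g_s}\le\codim V^{W_s}\le n_s$, formula \eqref{eq:rank} forces equality everywhere. So $R_s$ has rank $n_s\le 4$. We now fix $s$ and put $A=\sum_{\alpha\in\Rs}a_\alpha$. As in the previous proof, $A$ is at least the number of cycles of $g_s$ on $\Rs$.

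Suppose $n_s=4$. If $l_s=0$, then $A\ge6$ by (R3), whereas \eqref{eq:budget} gives $A\le4$. If $l_s>0$, then \eqref{eq:budget} gives $A\le1$, but $W$ has no element of order $24$. Thus $n_s\le3$.

If $l_s=2$, then the product relation among the monodromies and (R4) show that $g_s$ maps to a $3$-cycle in $S_3$. So $R_s\supset\tilde A_2$ in this case. It follows that $R_s$ is one of the systems in the table below. Each irreducible factor has type $A_n$, $B_n$ or $C_n$, and its Weyl group is generated by $n$ of the given reflections. In these types the product of $n$ generating reflections is a Coxeter element, namely an $(n+1)$-cycle or a negative $n$-cycle. Moreover as many of the generators are short as there are short simple roots.

Project $u_s$ orthogonally to the span of a factor with Coxeter number $h$. The coefficient of $(x-s)^b$ in the projection is zero or an eigenvector of $g_s$ with eigenvalue $e^{\pm2\pi ib}$. So the projection has order at least $1/h$. Call the factor \emph{slow} if the order is larger. For a slow factor the order is at least
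\[
\tfrac32\ \ (A_1,\tilde A_1),\qquad \tfrac23\ \ (A_2,\tilde A_2),\qquad \tfrac34\ \ (B_2),\qquad \tfrac12\ \ (A_3,B_3,C_3).
\]
The projection to $V^{W_s}$ has order at least one, and $a_\alpha$ is at least the smallest order among the summands not orthogonal to $\alpha$. The numbers of short roots orthogonal to $A_1$, $\tilde A_1$, $A_2$, $B_2$ are $12$, $6$, $6$, $4$. This gives the last column of the table.
\[
\begin{array}{l|c|c|l}
R_s&(k_s,l_s)&28-6k_s-9l_s&\text{lower bound for $A$ if a factor is slow}\\ \hline
A_1&(1,0)&22&24\\
\tilde A_1&(0,1)&19&24\\
2A_1&(2,0)&16&12\cdot\frac12+12=18\\
A_2&(2,0)&16&18\cdot\frac23+6=18\\
A_1+\tilde A_1&(1,1)&13&18\cdot\frac12+6=15\\
B_2&(1,1)&13&24\cdot\frac34=18\\
\tilde A_2&(0,2)&10&24\cdot\frac23=16\\
3A_1,\ A_3&(3,0)&10&24\cdot\frac12=12\\
2A_1+\tilde A_1,\ A_2+\tilde A_1,\ B_3&(2,1)&7&24\cdot\frac13=8\\
B_2+A_1&(2,1)&7&20\cdot\frac14+4=9\\
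\tilde A_2+A_1,\ C_3&(1,2)&4&24\cdot\frac13=8
\end{array}
\]
In each row the lower bound contradicts \eqref{eq:budget}. Hence no factor is slow. The leading coefficient on each factor is then an eigenvector for $e^{\pm2\pi i/h}$, so $\langle u_s,\alpha\rangle$ has order exactly $1/h$ for every root $\alpha$ of that factor. Summing over the long and over the short roots gives $k_s$ and $l_s$.
\end{proof}

\begin{prop}\label{prop:exist}
Weyl pairs exist.
\end{prop}

\begin{proof}
Let $r$ be the reflection in the long simple root at the end of the Dynkin diagram. Let $c$ be the product of the other three simple reflections, a Coxeter element of $C_3$. Take the $W$-cover of the $y$-line with monodromies $c$, $r$ and $(cr)^{-1}$ at $0$, $1$ and $\infty$. Consider the sheaf of equivariant functions that are holomorphic away from these points and are
\[
O(y^{-1/6})\ \text{at }0,\qquad O((y-1)^{-1/2})\ \text{at }1,\qquad O(y^{-5/12})\ \text{at }\infty .
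\]
It is a vector bundle of rank four on $\PP^1$. Eigenvectors of the monodromies give local bases with vanishing orders
\[
(-\tfrac16,0,\tfrac16,\tfrac12),\qquad(-\tfrac12,0,0,0),\qquad(\tfrac5{12},\tfrac7{12},\tfrac{11}{12},\tfrac{13}{12}).
\]
So its degree is $-3$, and by Riemann--Roch it has a section $\phi\ne0$.

Let $Y$ be the normalized pullback under $y=x^5$, and let $\omega=\phi(x^5)\,dx$. The monodromy at $0$ is $c^5=c^{-1}$, a product of one long and two short reflections. At the fifth roots of unity it is a long reflection, and at $\infty$ it has order $12$. Thus $Y$ is of type $(6,2)$. The function $\phi(x^5)$ has poles of order less than one in $x$ and is $O(x^{-25/12})$ at infinity. Hence $\omega$ and $x\omega$ are holomorphic.
\end{proof}

\section{Period coordinates}\label{sec:periods}

We show that the class of $\omega$ can be deformed freely and that it locally determines the Hodge structure. The model is Kodaira's stability theorem for compact submanifolds \cite{Kod}.

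Fix a Weyl pair $(Y,\omega)$. Choose small disjoint discs $D_s$ around the points of $S$, and smaller concentric closed discs $D'_s$. Put $A_s=D_s\setminus D_s'$ and $\Omega=\PP^1\setminus\bigcup D'_s$. Let $\tilde A_s\subset Y$ be the annulus over $A_s$ that surrounds $y_s$.

A cover $Y'$ is \emph{adjacent} to $Y$ if it is identified with $Y$ over $\Omega$ and the following holds for each $s$. Its monodromy group over $D_s$, based in $\tilde A_s$, lies in $W_s$, and the codimensions of the fixed spaces of its local monodromies in $D_s$ add up to at most $n_s$. We say that Weyl pairs $(Y_j,\omega_j)$ \emph{converge} to $(Y,\omega)$ if, for any choice of small discs, $Y_j$ is eventually adjacent to $Y$ and $\omega_j\to\omega$ uniformly over $\Omega$.

\begin{lemma}\label{le:adjacent}
If $Y'$ is adjacent to $Y$, then $H^1(D_s,\mathbb V')=0$. Restriction identifies $H^1(Y',V)^W$ with the space of classes over $\Omega$ that vanish on all $A_s$. In particular it is identified with $H$, as a rational symplectic space.
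\end{lemma}

\begin{proof}
We have $\chi(D_s,\mathbb V')\ge4-n_s$ and $h^0(D_s,\mathbb V')\le\dim V^{g_s}=4-n_s$, while $h^2=0$. So $H^1(D_s,\mathbb V')=0$ and $H^0(D_s,\mathbb V')=H^0(A_s,\mathbb V')$. Now apply Mayer--Vietoris. The classes have representatives with compact support over $\Omega$, so the cup product is preserved.
\end{proof}

\begin{prop}\label{prop:periods}
There are a neighborhood $U$ of $[\omega]$ in $H_\C$ and a holomorphic map $F\colon U\to\mathrm{Gr}(2,H_\C)$, locally invariant under scaling, with the following properties.
\begin{itemize}
\item[i)] Every $e\in U$ is the class of a Weyl pair $(Y',\omega')$, with $Y'$ adjacent to $Y$ and $H^{1,0}=F(e)$.
\item[ii)] If $(Y_j,\omega_j)$ converges to $(Y,\omega)$, then $H^{1,0}(Y_j)=F([\omega_j])$ for large $j$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{The equations.} Let $Q_s\colon V\to V/W_s=\C^4$ be given by linear coordinates on $V^{W_s}$ and homogeneous basic invariants on its orthogonal complement. By Proposition~\ref{prop:local} we may take $D_s$ so small that $Q_s\circ u_s$ meets the discriminant, on the closure of $D_s$, only at $s$.

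Consider holomorphic forms $\psi$ over $\Omega$ that are exact on each $\tilde A_s$ and for which $x\psi$ is holomorphic. Let $u_s(\psi)$ be the primitive on $\tilde A_s$ whose Laurent series has no constant term. The forms for which these primitives are bounded constitute a Banach space $\cB$ with norm $\sum_s\sup|u_s(\psi)|$. Completeness follows from the maximum principle for $\psi/dx$. Write $\mathcal O^b$ for bounded holomorphic functions and define the holomorphic map
\[
\cG\colon\cB\to\bigoplus_s\mathcal O^b(A_s)^4/\mathcal O^b(D_s)^4,\qquad \psi\mapsto\big(Q_s\circ u_s(\psi)\big)_s .
\]
Let $\per\colon\cB\to H_\C$ take a form to its class. This map is onto. Indeed, since $Y\setminus x^{-1}(S)$ is affine, each class is represented by a form of the second kind with poles over $S$ that vanishes to high order over $\infty$.

\emph{Solutions are Weyl pairs.} Let $\omega'$ be close to $\omega$, with $\cG(\omega')=0$. Then $Q_s\circ u_s(\omega')$ extends to a map $q_s\colon D_s\to V/W_s$. The normalized pullback of $V\to V/W_s$ is a $W_s$-cover of $D_s$ with a holomorphic map $u'$ to $V$. Induce it to $W$ and glue it to $Y|_\Omega$. We obtain a cover $Y'$ to which $\omega'$ extends holomorphically as $du'$.

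By Proposition~\ref{prop:local} and the argument principle, $q_s$ meets the long and the short part of the discriminant with total multiplicities $k_s$ and $l_s$. A small generic translate of $q_s$ is transversal to the discriminant. This writes each local monodromy as a product of long and short reflections, in the numbers given by the local multiplicities. So $(Y',\omega')$ is a Weyl pair and $Y'$ is adjacent to $Y$.

\emph{The linearization.} For such an $\omega'$ let $E$ be the following sheaf on $\PP^1$. Its sections are the equivariant meromorphic functions $v$ on $Y'$ that are holomorphic over $\Omega$, are $O(t^{13})$ over $\infty$, and for which $dQ_s(u')v$ is holomorphic on $D_s$. It is a vector bundle of rank four.

The square of the determinant of four sections is a function of $x$. For a basis over $D_s$ it has $n_s$ poles, by the formula for the Jacobian of $Q_s$. A basis at $\infty$ has orders $13,17,19,23$ in $t$, so there it has the order of $x^{-12}$. Therefore
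\[
2\deg E=8-12,\qquad \chi(E)=2 .
\]
By Serre duality an element of $H^1(E)^\vee$ is a form $p\,dx$ such that $\langle p,v\rangle\,dx$ is holomorphic for all local sections $v$ of $E$. Over $D_s$ the function $p$ is a holomorphic combination of the gradients of the components of $Q_s$ at $u'$. So $p$ is holomorphic over $\C$. Over $\infty$ we pair with the basis above and use $dx\sim t^{-13}dt$. Since $\langle p,v\rangle=O(x^{-2})=O(t^{24})$, we get $p=O(t)$. Hence $p=0$, and so
\[
H^1(E)=0,\qquad h^0(E)=2 .
\]
If $v\,dx$ is a holomorphic form on $Y'$, then $dQ_s(u')v\,dx$ is an invariant holomorphic form, so $v\in H^0(E)$. Comparing dimensions gives
\begin{equation}\label{eq:H0}
H^0(E)\,dx=H^{1,0}(Y') .
\end{equation}

The kernel of $\per$ consists of the forms $dv$, where $v$ is a bounded section of $E$ over $\Omega$. On it the derivative of $\cG$ at $\omega'$ is $dv\mapsto(dQ_s(u')v)_s$. This is the Mayer--Vietoris map of $E$ for the covering by $\Omega$ and the $D_s$. It is onto because $H^1(E)=0$. Here boundedness causes no difficulty: if a bounded section on $A_s$ is a difference of sections on $\Omega$ and on $D_s$, then one of them is holomorphic across each boundary circle, so both are bounded. Thus $(\cG,\per)$ has surjective derivative, with kernel $\{dv:v\in H^0(E)\}$.

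\emph{Conclusion.} By the implicit function theorem, $\cG^{-1}(0)$ is a six-dimensional manifold near $\omega$, and $\per$ is a submersion on it. We shrink it so that the fibers are connected, and let $U$ be its image. The plane $\langle[\omega'],[x\omega']\rangle$ depends holomorphically on $\omega'$. Along a fiber $[\omega']$ is constant, and the derivative of $[x\omega']$ is $[x\,dv]=-[v\,dx]$. By \eqref{eq:H0} this lies in the plane. So the plane is constant on the fibers and defines $F$. Scaling preserves the solutions, and i) is proved.

In the situation of ii), Lemma~\ref{le:adjacent} shows that $\omega_j$ has an equivariant primitive over $D_s$. On $\tilde A_s$ it differs from $u_s(\omega_j)$ by a constant in $V^{g_s}=V^{W_s}$. The monodromy lies in $W_s$, so $Q_s\circ u_s(\omega_j)$ extends to $D_s$. Thus $\cG(\omega_j)=0$ and $\omega_j\to\omega$ in $\cB$, which proves ii).
\end{proof}

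An \emph{eigenpair} is a Weyl pair together with a $K$-frame such that $[\omega]\in H_1$. The set $Z_D$ of Theorem~\ref{thm:locus} is the image in $X_D$ of the points $\zz$ of all eigenpairs. For an eigenpair, restrict $F$ to $U\cap H_1$. By scaling invariance we obtain a holomorphic germ
\begin{equation}\label{eq:graph}
z_2=\varphi(z_1).
\end{equation}
All points of this graph come from eigenpairs. Conversely, eigenpairs that converge to the given one, with the same frame, eventually lie on the graph.

\section{Degenerations}\label{sec:degen}

The closure of a family of eigenpairs could still be tangent to $\{z_1=\text{const}\}$ at a point where the cover degenerates. We show that no such point exists. The next lemma rules out that all of the cohomology disappears into clusters of branch points.

\begin{lemma}\label{le:noexact}
Let $\omega$ be a moderate form on a cover of type $(6,2)$ with $|S|\ge2$. Suppose that $\langle\omega,w\rangle$ is holomorphic at $y_s$ for all $s\in S$ and $w\in V^{g_s}$. Then $\omega$ and $x\omega$ are not both exact.
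\end{lemma}

\begin{proof}
Suppose that $\omega=du$ and $x\omega=dv$, with $u,v$ equivariant and meromorphic. By hypothesis the non-zero polar coefficients of $u$ at $y_s$ are eigenvectors of $g_s$ with eigenvalue different from $1$.

\emph{The function $u$ has poles over exactly one point.} The rational function $\prod_{\Rs}\langle u,\alpha\rangle$ vanishes to order $26$ at $\infty$. So its number $P$ of poles, counted without cancellation, satisfies
\[
P=\sum_s\sum_{\alpha\in\Rs}(-a_\alpha(s))_+\ge26 .
\]
Let $\mu$ be the number of pairs $(s,\alpha)$ with $\alpha$ short and $a_\alpha(s)<0$. By \eqref{eq:moderate} we have $P+\mu\le54$, so $\mu\le28$. By (R2) each point with a pole contributes either $12$ or at least $18$ to $\mu$. If there is more than one such point, there are two, and both contribute $12$. At each of them the polar part of $u$ lies on the line of a long root, on which $g_s$ acts by $-1$. So the twelve pole orders are equal and lie in $\frac12+\Z$. Then $12$ divides $P$. Hence $P\ge36$ and $P+\mu\ge60$, a contradiction.

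We place the pole at $s=0$ and write $a_\alpha=a_\alpha(0)$. Since $|S|\ge2$, inequality \eqref{eq:moderate} gives
\begin{equation}\label{eq:4860}
\sum_{\Rs}(1-a_\alpha)_+\le48,\qquad \sum_{\Rl}(1-a_\alpha)_+\le60 .
\end{equation}

\emph{The pole is deep.} Over $\infty$ we have $u=\xi t^{13}+\cdots$ and $v=13\,\xi t+\cdots$. So $p=13xu-v$ is $O(t^5)$. If $p=0$, then $u=\xi x^{-13/12}$ and the first sum in \eqref{eq:4860} equals $50$. So $p\ne0$. By (R4), $\prod_{\Rs}\langle p,\alpha\rangle$ is a non-zero rational function that vanishes to order at least $10$ at $\infty$. Its only pole is at $0$, so
\[
\sum_{\Rs}(-1-a_\alpha)_+\ge10 .
\]
Let $\nu$ be the number of short roots with $a_\alpha<-1$. Then $10+2\nu\le48$, so $\nu\le19$. Therefore
\[
a:=\min_\alpha a_\alpha\le-1-\tfrac{10}{19}<-\tfrac32 .
\]

\emph{The pole is too deep.} Let $\zeta$ be the coefficient of $x^a$ in $u$. It is orthogonal to at least $24-\nu\ge5$ short roots, and every root not orthogonal to it has $a_\alpha=a$.

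If $\zeta$ has eigenvalue $-1$, then $a\le-5/2$. By (R1) and (R2), $\zeta$ is non-orthogonal to at least $18$ roots of one length. These contribute at least $63$ to one of the sums in \eqref{eq:4860}, which is impossible.

Otherwise the eigenvalue is not real, and the roots orthogonal to $\zeta$ lie in a plane. This plane contains six short roots, hence no long root. The second sum in \eqref{eq:4860} is then $24(1-a)>60$, which is again impossible.
\end{proof}

For an eigenpair, the second eigenform is a multiple of $\eta=(x-x_0)\omega$ for a unique $x_0\in\C$. Let $\Xi\ne0$ be the leading coefficient of the polynomial $N$ of Lemma~\ref{le:count}. We write $\|\cdot\|$ for the Hodge norm.

\begin{prop}\label{prop:limit}
Let $(Y_\tau,\omega_\tau)$ be an algebraic family of eigenpairs, of constant topological type and with flat frame, over a punctured neighborhood of a point $\tau=0$ on a curve. After a finite base change, affine changes of $x$ and rescaling of $\omega_\tau$, there is a sequence of positive reals $\tau\to0$ along which the following holds.
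\begin{itemize}
\item[i)] The number $\Xi_\tau$ has a non-zero limit. Both $\|\omega_\tau\|^2$ and $\|\eta_\tau\|^2$ are bounded below by a positive constant and are $O(|\log\tau|)$.
\item[ii)] If $\zz(\tau)$ converges in $\HH^2$, then $(Y_\tau,\omega_\tau)$ converges to a Weyl pair.
\end{itemize}
\end{prop}

\begin{proof}
\emph{A moderate limit.} After a base change the branch points are meromorphic functions of $\tau$. There are at least two of them, since $n_s\le4$. We translate and scale $x$ so that they are holomorphic at $\tau=0$ and their limits form a set $S\subset\{|x|<1\}$ with $|S|\ge2$.

Along the ray $\tau>0$ the covers are identified away from $S$. They define a cover $Y_0$. It is of type $(6,2)$ if we concatenate the factorizations at the branch points that tend to the same $s$. Then $W_s$ contains the monodromy group of $Y_\tau$ over a small disc $D_s$.

Scale $\omega_\tau=f_\tau\,dx$ so that the maximum of $|f_\tau|$ over $|x|=2$ is one. At a branch point, the largest pole order among the coefficients of $\prod_{\Rs}(T-f_\alpha)$ is $\sum_{\Rs}(1-a_\alpha)_+$. So the first inequality in \eqref{eq:moderate} holds if and only if
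\[
\prod_s(x-s)^{6k_s+9l_s}\prod_{\alpha\in\Rs}(T-f_\alpha)
\]
is a polynomial in $x$ and $T$. For the forms $\omega_\tau$ these polynomials have bounded degree and bounded coefficients. The same holds for the long roots. Along a subsequence the polynomials converge, and $\omega_\tau$ converges locally uniformly away from $S$ to a moderate form $\omega_0\neq0$ on $Y_0$.

By Lemma~\ref{le:count}, applied to $\omega_0$, the limit of $\Xi_\tau$ is not zero. Integration over $2\le|x|\le3$ gives the lower bounds in i), whatever the value of $x_0$.

\emph{Some cohomology survives.} Let $\Omega$ be the complement of small discs around $S$. We claim that the restriction of $H^1(Y_\tau,V)^W$ to $\Omega$ is not zero. Suppose it is zero. Then $\omega_\tau$ and $x\omega_\tau$ are exact over $\Omega$, so $\omega_0$ and $x\omega_0$ are exact.

Let $w\in V^{g_s}=H^0(\partial D_s,\mathbb V_\tau)$. Consider its Mayer--Vietoris coboundary in $H^1(\PP^1,\mathbb V_\tau)$. The cup product with this class is integration against $w$ along $\partial D_s$, which vanishes by our assumption. By Poincar\'e duality the coboundary is zero. Since $\mathbb V_\tau$ has no sections on the complement of $D_s$, the vector $w$ extends to a section over $D_s$. So $\langle\omega_\tau,w\rangle$ is a holomorphic form on $D_s$, and the same holds for its limit. This contradicts Lemma~\ref{le:noexact} and proves the claim.

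\emph{Upper bounds.} By the claim there is a fixed cycle $\gamma$ over $\Omega$, with rational coefficients, that defines a non-zero functional on $H_\Q$. The periods $\omega_\tau(\gamma)$ are bounded. Here we use real multiplication. In a $K$-frame we have $[\omega_\tau]=\kappa\cdot(z_1,1)$, and $\omega_\tau(\gamma)=\kappa(az_1+b)$ for some fixed $(a,b)\in K^2\setminus\{0\}$. Hence
\[
\|\omega_\tau\|^2\le\text{const}\cdot\frac{\operatorname{Im}z_1(\tau)}{|az_1(\tau)+b|^2}.
\]
By the Schwarz lemma on the punctured disc, the right hand side is $O(|\log\tau|)$. The form $\eta_\tau$ is the component of $x\omega_\tau$ orthogonal to $\omega_\tau$. Splitting the integral at $|x|=2$ gives $\|\eta_\tau\|\le\|x\omega_\tau\|\le2\|\omega_\tau\|+O(1)$. This proves i).

If $\zz(\tau)$ converges in $\HH^2$, the same estimate shows that $\|\omega_\tau\|$ is bounded. By Fatou's lemma $\omega_0$ is square integrable, hence holomorphic. So $(Y_0,\omega_0)$ is a Weyl pair, and the $Y_\tau$ are adjacent to $Y_0$ by construction. This proves ii).
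\end{proof}

\section{The Kobayashi curves and their commensurability classes}\label{sec:curves}

To separate commensurability classes we use a differential equation satisfied by $\varphi$. We set it up first and then prove the two theorems. Commensurability is understood up to conjugation in $\mathrm{PSL}_2(\R)$.

\paragraph{A differential invariant.}
Let $C$ be a Kobayashi curve with $\lambda_2<1$, uniformized by the graph of $\varphi$. At a cusp placed at infinity, $\varphi$ is a non-constant linear function plus a convergent power series in the local parameter, see \cite{MZ}. Thus $\varphi'$ is a section of a line bundle of positive degree $2(\deg\cL_1-\deg\cL_2)$ that does not vanish at the cusps. So $\varphi$ has critical points. Its Schwarzian derivative $q=\{\varphi,z\}\,dz^2$ is a $\Gamma_C$-invariant meromorphic quadratic differential, and its poles accumulate everywhere on $\partial\HH$.

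Write locally $q=dw^2$ and put
\[
I=\{z,w\},\qquad J=(dI/dw)^2 .
\]
These are universal rational expressions in the derivatives of $\varphi$. They are $\Gamma_C$-invariant and meromorphic at the cusps, so they are rational functions on $C$. The function $I$ is not constant. Otherwise $z$ would be a M\"obius transform of $w$ or of an exponential of $w$, and $q$ would be rational in $z$. So the closure $\Sigma_C\subset\C^2$ of the image of $(I,J)$ is an irreducible algebraic curve.

\begin{lemma}\label{le:Sigma}
The curve $\Sigma_C$ depends only on the commensurability class of $\Gamma_C$, and it determines the field $K$.
\end{lemma}

\begin{proof}
An irreducible local system on an algebraic curve carries at most one polarizable variation of Hodge structure, up to a shift \cite[Proposition~1.13]{Del}. If a finite index subgroup of $\Gamma_C$ had rational traces, the two eigen-local systems would become isomorphic and $\lambda_2$ would be $1$. So the invariant trace field of $\Gamma_C$ is $K$.

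If two such groups are commensurable, the conjugating matrix can be taken over $K$ by the Skolem--Noether theorem. By the uniqueness just quoted, the two maps $\varphi$ then differ by M\"obius transformations of source and target. These do not change $\Sigma_C$.

Conversely, near a general point, $\Sigma_C$ is a first order differential equation for $I(w)$. It determines $I$ up to $w\mapsto\pm w+\text{const}$. The equations $\{z,w\}=I$ and $\{\varphi,w\}=I+1$ then determine $z$ and $\varphi$ up to complex M\"obius transformations. So $\Sigma_C=\Sigma_{C'}$ implies that $q'=M^*q$ on an open set, for some M\"obius transformation $M$. The identity extends to the connected set $\HH\cap M^{-1}\HH$. Since poles accumulate everywhere on the boundary, $M$ preserves $\HH$. The stabilizer of $q$ is discrete and contains the lattices $\Gamma_C$ and $M\Gamma_{C'}M^{-1}$. So they are commensurable and have the same invariant trace field.
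\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:locus}]
\emph{Non-emptiness.} Take the Weyl pair of Proposition~\ref{prop:exist} and a frame $\iota_0$ with $[\omega]\in H_1$. For every frame $\iota$ near $\iota_0$, the space $H_1$ meets the set $U$ of Proposition~\ref{prop:periods}. Since $K$-frames are dense, eigenpairs exist.

\emph{Algebraicity.} Covers of a given topological type form algebraic families. The condition that $\omega$ and $x\omega$ are holomorphic is algebraic. So is the condition that a flat action of $K$ preserves the Hodge structure \cite{CDK}, with $\omega$ as an eigenform. Hence all eigenpairs occur in countably many algebraic families of constant topological type over smooth irreducible bases $B$. The monodromy of such a family lies in $\SL_2(K)$ and preserves a lattice. After passing to a finite \'etale cover of $B$, each of the countably many choices of a frame gives a morphism $B\to X_D$.

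By Proposition~\ref{prop:periods}~ii), this morphism maps small open sets into graphs \eqref{eq:graph}. So its image has dimension at most one. On the other hand, the graph through a given eigenpair consists of uncountably many points of $Z_D$. Uncountably many of them lie in one of the images. Hence the whole graph is a branch of the closure $C$ of that image. We may assume that $B$ is a curve dominating $C$, with unipotent local monodromies. Let $\overline B$ be its completion.

\emph{Transversality.} Each local branch of $C$ is parameterized by a neighborhood of a point of $\overline B$, with $\zz(\tau)$ holomorphic at $\tau=0$. By Proposition~\ref{prop:limit}~ii), a sequence of the pairs $(Y_\tau,\omega_\tau)$ converges to a Weyl pair. This limit is an eigenpair for the same frame. By Proposition~\ref{prop:periods}~ii), we have $z_2(\tau)=\varphi(z_1(\tau))$ along the sequence, where $\varphi$ is the germ attached to the limit. By the identity theorem this holds for all small $\tau$. So every branch of $C$ is a graph. Therefore $C$ is a Kobayashi curve, and it is contained in $Z_D$.

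\emph{The exponent.} Choose generators $\omega$ of $\cL_1$ and $\eta$ of $\cL_2$ at a point of $B$, and use $x=\eta/\omega$ as the affine coordinate. Then $\prod_{\Rs}f_\alpha\sim\Xi\,x^{-50}$ at infinity. If we replace $(\omega,\eta)$ by $(a\omega,b\eta)$, then $x$ is multiplied by $b/a$ and $\Xi$ by
\[
a^{24}(b/a)^{50-24}=a^{-2}b^{26}.
\]
So $\Xi\cdot\omega^{\otimes2}\otimes\eta^{\otimes-26}$ is a well-defined algebraic section of $\cL_1^{2}\otimes\cL_2^{-26}$ on $B$. It has no zeros, by Lemma~\ref{le:count}. Translations of $x$ do not change $\Xi$. So by Proposition~\ref{prop:limit}~i), along a sequence tending to any given puncture, the Hodge norm of this section lies between two powers of $|\log\tau|$. Hence it has neither a zero nor a pole there. We conclude that $2\deg\cL_1=26\deg\cL_2$, that is, $\lambda_2(C)=1/13$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the statement on commensurability remains. For frames $\iota$ near $\iota_0$, the map $F$ defines holomorphic functions $\varphi_\iota$ as in \eqref{eq:graph}. They are defined on a fixed disc and depend continuously on $\iota$. If $\iota$ is a $K'$-frame for any real quadratic field $K'$, then $\varphi_\iota$ is a branch of a Kobayashi curve $C_\iota$ with $\lambda_2=1/13$.

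Suppose that the $K$-frames give only finitely many commensurability classes. By Lemma~\ref{le:Sigma} there is a polynomial $\Pi\ne0$ such that $\Pi(I,J)=0$ for all these $\varphi_\iota$. After clearing denominators this is a polynomial differential equation for $\varphi_\iota$. By density of the $K$-frames it holds for all frames near $\iota_0$.

Now choose a $K'$-frame near $\iota_0$ for each real quadratic field $K'$. By Lemma~\ref{le:Sigma} the resulting curves $\Sigma_{C_\iota}$ are pairwise distinct. But they are all components of $\{\Pi=0\}$, a contradiction.
\end{proof}

\section{Coxeter numbers and open problems}\label{sec:general}

Weyl pairs can be defined for any Weyl group of rank $n$. One takes $n+4$ reflections, and a Coxeter element of order $h$ at infinity. If the primitive of $\omega$ vanishes to order exactly $h+1$ at infinity, its leading coefficient relates $\cL_1$ to $\cL_2^{h+1}$. This suggests the exponent $1/(h+1)$.

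For a short root $\alpha$, the form $\langle\omega,\alpha\rangle$ descends to the quotient of $Y$ by the stabilizer of $\alpha$. When the branch points are distinct, the count of Lemma~\ref{le:count} gives the following data for this flat surface.
\[
\begin{array}{c|c|c|c|c|c}
W&\text{reflections (long, short)}&\text{genus}&\text{orders of zeros over }\infty&\text{other zeros}&1/(h+1)\\ \hline
A_1&5&2&2&0&1/3\\
B_2&(3,3)&3&4&0&1/5\\
G_2&(5,1)&4&6&0&1/7\\
F_4&(6,2)&15&12,\,12&4&1/13
\end{array}
\]
In the first three rows $-1\in W$ is the hyperelliptic or the Prym involution, and the eigenpairs lie on $W_D$, $W_D(4)$ and $W_D(6)$. In the last row nothing in the construction controls the relative periods of the four extra zeros. It is still conceivable that some other flat surface has a Veech group commensurable to one of our lattices. We know of none, but we have not computed the exponents of the remaining series of \cite{EMMW} and \cite{Lam}.

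\begin{problem}
Is any of the lattices in Theorem~\ref{thm:main} commensurable to a Veech group?
\end{problem}

The table in the proof of Proposition~\ref{prop:local} depends on the small number of extra zeros, and it has no evident analog for $E_7$ and $E_8$.

\begin{problem}
Do the exponents $1/19$ and $1/31$ occur? Is $\lambda_2$ bounded away from zero on the Kobayashi curves of a Hilbert modular surface?
\end{problem}

\end{document}
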